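\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global Optimality in Two-layer ReLU Networks\\ with a Skip Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies the population square loss for learning a sum of $r$ orthonormal ReLU neurons from Gaussian inputs with a network of the same width. This loss is known to have spurious local minima. We prove that all of them disappear when the network is given a trainable affine skip connection. For every width and every input dimension, each local minimum recovers the teacher, and each other critical point is a strict saddle. The proof treats the loss as a low-rank matrix factorization with a higher-order perturbation, and it applies to every truncation of the even Hermite series of the ReLU that keeps degrees two and four. It thereby covers the fourth-order objective that Ge, Lee and Ma conjectured in 2017 to have no spurious local minima under mild assumptions on the teacher. We show that their conjecture holds, over positive output weights, for the orthonormal teacher, and that it fails on open sets of teachers arbitrarily close to orthonormal.
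\end{abstract}

\section{Introduction}
Let $x\sim\mathcal N(0,\Id_d)$, and let the label $y=\sum_{j=1}^r[\ip{v_j}{x}]_+$ come from a teacher network with orthonormal neurons $v_1,\dots,v_r\in\R^d$. We fit a student network of the same width by solving
\begin{equation}\label{eq:risk}
\operatorname*{minimize}_{\theta_0\in\R,\ \theta,z_1,\dots,z_r\in\R^d}\ \ \mathcal R:=\E\Big(\theta_0+\ip{\theta}{x}+\sum_{i=1}^r[\ip{z_i}{x}]_+-y\Big)^2 .
\end{equation}
Without the skip connection $\theta_0+\ip\theta x$, this is a standard model problem for neural network training, and its landscape is not benign. Safran and Shamir~\cite{SS} certified spurious local minima for $6\le r\le20$, and Arjevani and Field~\cite{AF} described families of them for large $r$.

Ge, Lee and Ma~\cite{GLM} observed that such a risk is a sum of least-squares tensor decomposition problems, one for each Hermite degree. They proposed keeping only degrees two and four, and conjectured that the resulting objective has no spurious local minima under mild assumptions on the teacher. Their theorems concern a different, specially designed objective. To our knowledge, the conjecture has remained open even for the orthonormal teacher.

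We approach both landscapes through matrix factorization. Zhu, Li, Tang and Wakin~\cite{ZLTW} showed that a well-conditioned function of a factored matrix has no spurious local minima. Their method is to evaluate the Hessian along the displacement from the nearest optimal factor, and to cancel the uncontrolled terms using the first-order conditions. The degree-two part of~\eqref{eq:risk} is a factorization problem of this kind. It determines the factor only up to an orthogonal matrix, and the higher degrees must select that matrix. We also combine Hessian tests with the first-order conditions, once for each of these two parts.

\subsection{Summary of Results}
\begin{thm}[informal]
For all $d\ge r\ge1$, problem~\eqref{eq:risk} has no spurious local minima and obeys the strict saddle property. The same holds, over positive output weights, for the objective of Ge, Lee and Ma. The latter does have spurious local minima for open sets of nearly orthonormal teachers.
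\end{thm}

\begin{remark}
The skip connection absorbs the Hermite components of degrees zero and one, and nothing else. These two components are therefore responsible for all the spurious minima found in~\cite{SS,AF} at matching width.
\end{remark}

\begin{remark}
The conjecture in~\cite{GLM} leaves its assumptions unspecified. Our counterexamples have condition number arbitrarily close to one and coherence below $1/r$, and they persist under perturbation. Hence genericity together with width-independent bounds on conditioning and coherence cannot make the conjecture true.
\end{remark}

\subsection{Related Works}
Global landscape results at arbitrary width are known for the quadratic activation~\cite{SJL,DL}, where the problem is a matrix factorization and individual neurons are not identifiable. For the ReLU, there are guarantees for one neuron~\cite{Tian} and for initializations near the teacher~\cite{Zhong,LY}. Recently, Li, Li, Wu and Wang~\cite{LLWW} obtained a global strict saddle theorem for two ReLU neurons. Overparameterization is known to turn certain spurious minima into saddles~\cite{SYS}, and particular trajectories of very wide students can be analyzed~\cite{LMZ}. For residual networks, Shamir~\cite{Shamir} compared local minima with the best linear predictor. We know of no earlier theorem that excludes all spurious minima of the square loss of a ReLU teacher--student pair at every matching width.

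Technically, the closest work besides~\cite{ZLTW} is that of Jin~\cite{Jin}. It shows that signed permutations are the only local maximizers of the entrywise $\ell_4$ norm on the orthogonal group, using a rank-two direction at a largest entry. We use the same choice of pivot. Our neurons are not constrained to be orthogonal or of equal length, so they interact, and the direction must be built to cancel this interaction. The Hermite decomposition of the risk is taken from~\cite{GLM}, and perturbing a factor along its smallest singular direction is a standard device going back to~\cite{BM}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} states the results and their two applications. Section~\ref{sec:proof} proves the main theorem, with the supporting estimates and the counterexample deferred to the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $e_j$ for the standard basis vectors, and $[t]_+=\max\{t,0\}$. Scalar functions act on vectors entrywise. A nonzero neuron is written $z_i=a_iu_i$ with $a_i>0$ and $\|u_i\|=1$. We set
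\[
u_{ij}=\ip{u_i}{e_j},\qquad G_{ik}=\ip{u_i}{u_k},\qquad W=[\sqrt{a_1}u_1,\dots,\sqrt{a_r}u_r],\qquad V=[v_1,\dots,v_r].
\]

\subsection{Strict Saddle Property}
Our objectives are twice continuously differentiable on the open set where all neurons are nonzero. Critical points are always understood to lie in this set, while local minima are taken over the whole space.
\begin{defi}
A critical point is a \emph{strict saddle} if the Hessian there has a negative eigenvalue, and is \emph{second-order critical} otherwise. A function obeys the \emph{strict saddle property} if all its second-order critical points are local minima. A local minimum is \emph{spurious} if it is not global.
\end{defi}
These notions do not depend on whether we use $(z_i)$, $(a_i,u_i)$ or $W$ as coordinates.

\section{Problem Formulation and Main Results}\label{sec:main}
\subsection{Problem Formulation}
For unit vectors $u,v$ with $\ip uv=t$, the arc-cosine formula~\cite{CS} reads
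\begin{equation}\label{eq:kernel}
\E\,[\ip ux]_+[\ip vx]_+=\frac1{2\pi}+\frac t4+\frac{K_\infty(t)}{4\pi},\qquad
K_\infty(t)=2\big(\sqrt{1-t^2}+t\arcsin t-1\big)=t^2+\frac{t^4}{12}+\frac{t^6}{40}+\cdots .
\end{equation}
The coefficient of $t^k$ in the first expression is the squared $k$th normalized Hermite coefficient of the ReLU. Let $K_\ell$ be the Taylor polynomial of $K_\infty$ of degree $2\ell$. For $2\le\ell\le\infty$ and unit vectors $v_j$, define
\begin{equation}\label{eq:L}
L_\ell=\frac12\sum_{i,k}a_ia_kK_\ell(G_{ik})-\sum_{i,j}a_iK_\ell(\ip{u_i}{v_j})+\frac12\sum_{j,j'}K_\ell(\ip{v_j}{v_{j'}}),
\end{equation}
where zero neurons contribute nothing. Expanding the kernel gives
\begin{equation}\label{eq:tensors}
L_\ell=\frac12\|WW^\T-VV^\T\|_F^2+\frac1{24}\Big\|\sum_ia_iu_i^{\otimes4}-\sum_jv_j^{\otimes4}\Big\|_F^2+\cdots ,
\end{equation}
with one nonnegative term for each even order up to $2\ell$. In particular, $\min L_\ell=0$.

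\subsection{Main Results}
\begin{thm}\label{thm:main}
Let $d\ge r\ge1$ and $2\le\ell\le\infty$, and let $v_1,\dots,v_r$ be orthonormal. Then no local minimum of $L_\ell$ has a zero neuron, and every second-order critical point satisfies $z_i=\pm v_i$ for all $i$, up to a permutation of the neurons. Consequently, $L_\ell$ has no spurious local minima and obeys the strict saddle property.
\end{thm}

For $\ell=2$, orthonormality cannot be relaxed by any amount that is independent of the width.

\begin{thm}\label{thm:counter}
Fix $0<\tau<1/3$. For all sufficiently large $r$ and all $d\ge r$, let $v_1,\dots,v_r\in\R^d$ be unit vectors with $\ip{v_i}{v_k}=-\tau/r$ for $i\ne k$, so that $\|V^\T V-\Id\|_F\le\tau$. Then $L_2$ has a spurious local minimum at which all neurons are nonzero and the Hessian is positive definite.
\end{thm}

\begin{remark}
The minimum in Theorem~\ref{thm:counter} is a compressed mirror image of the teacher. The first term of~\eqref{eq:tensors} vanishes at $W=VQ$ for every orthogonal $Q$, and the set of such $Q$ has two components. A reflection along a vector with small entries changes the component while moving each neuron only slightly. The proof is in Appendix~\ref{app:counter}.
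\end{remark}

\subsection{Stylized Applications}
\subsubsection{ReLU Networks with a Skip Connection}
Splitting the residual in~\eqref{eq:risk} into its constant, linear and higher-order parts and using~\eqref{eq:kernel}, we obtain
\[
\mathcal R=\Big(\theta_0+\frac{\sum_i\|z_i\|-r}{\sqrt{2\pi}}\Big)^2+\Big\|\theta+\frac12\sum_iz_i-\frac12\sum_jv_j\Big\|^2+\frac{L_\infty}{2\pi}.
\]
Take the two expressions inside the squares as new variables in place of $\theta_0$ and $\theta$. This change of variables is a homeomorphism, and it is a diffeomorphism where all neurons are nonzero. Theorem~\ref{thm:main} with $\ell=\infty$ thus gives the following.

\begin{cor}
For all $d\ge r\ge1$, every local minimum of~\eqref{eq:risk} has zero risk and recovers the teacher's neurons up to order and signs. Every other critical point is a strict saddle.
\end{cor}

\subsubsection{The Objective of Ge, Lee and Ma}
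The student in~\cite{GLM} is $\sum_{i=1}^ra_i\gamma(\ip{u_i}{x})$, where $\|u_i\|=1$ and $\gamma$ is the sum of the Hermite components of the ReLU of degrees two and four. Its risk against $y$ equals $L_2/(2\pi)$ plus a constant.

\begin{cor}
For the orthonormal teacher, every critical point of this risk with positive output weights $a_i$ is a global minimum or a strict saddle. In contrast, every teacher whose directions and output weights are sufficiently close to those in Theorem~\ref{thm:counter} gives a spurious local minimum with positive output weights.
\end{cor}
The second assertion follows from Theorem~\ref{thm:counter} and the implicit function theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We use two directions. The first is the component, along the smallest singular pair of $W$, of the displacement between $W$ and its nearest orthogonal matrix. It shows that $W$ is well conditioned at a second-order critical point. The second turns one student neuron toward its nearest teacher neuron and turns the others away from that teacher neuron. It has negative curvature unless the two neurons already agree.

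\subsection{Supporting Results}
Fix $\ell$, write $K=K_\ell$ and $L=L_\ell$, and put
\[
\varphi(t)=K(t)-t^2,\qquad g(t)=\varphi'(t)/t,\qquad \chi(t)=t\varphi'(t)-2\varphi(t).
\]
These are even power series with nonnegative coefficients, starting at orders $t^4$, $t^2$ and $t^4$. Each is largest when $\ell=\infty$, where
\[
g_\infty(t)=2\Big(\frac{\arcsin t}{t}-1\Big),\qquad \chi_\infty(t)=4-4\sqrt{1-t^2}-2t\arcsin t .
\]
Comparing coefficients gives
\begin{equation}\label{eq:basic}
\begin{gathered}
\tfrac1{12}\le\varphi(1)\le\pi-3,\qquad \varphi'(1)\le\pi-2,\qquad \chi(1)\le4-\pi,\\
\varphi''\ge3g,\qquad 2t^2\le2K(t)\le tK'(t)\le\tfrac12K'(t)^2 .
\end{gathered}
\end{equation}
The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lem}\label{lem:kernel}
For $0\le t<1$, with all functions evaluated at $t$:
\begin{enumerate}
\item[(a)] $(1-t^2)g\le t^2/3$ and $(1-t^2)(\varphi''-g)\le2t^2/3$;
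\item[(b)] $2\varphi+(1-t^2)g+(1-t)^2(\varphi''-g)\le2\varphi(1)$;
\item[(c)] if $t\le\sin\epsilon$ with $0\le\epsilon<\pi/2$, then $(\cos^2\epsilon)\,t^2K''\le(1-\frac23\sin^2\epsilon)\,tK'$.
\end{enumerate}
Moreover, $K(\ip uv)$ is $C^2$ in the unit vectors $u,v$. Its second derivative along a smooth path is given by the chain rule, where the term $K''(t)\dot t^2$ is read as zero if $t=\ip uv=\pm1$.
\end{lem}

We now record the derivatives of $L$, taking $v_j=e_j$ without loss of generality. Define
\[
I_i=\sum_{k\ne i}a_kK(G_{ik}),\qquad J_i=\sum_{k\ne i}a_kG_{ik}K'(G_{ik}).
\]
At a critical point there are Lagrange multipliers $\nu_i$ such that
\begin{equation}\label{eq:foc0}
K(1)a_i+I_i=\sum_{j\le r}K(u_{ij}),\qquad
\sum_{k\ne i}a_kK'(G_{ik})u_k+(\nu_i+2)u_i=\sum_{j\le r}K'(u_{ij})e_j .
\end{equation}
Let $N$ be the symmetric matrix with $N_{ii}=\nu_i$ and $N_{ik}=\sqrt{a_ia_k}K'(G_{ik})$ for $i\ne k$. For velocities $\dot u_i\perp u_i$, with the $a_i$ held fixed, the Hessian quadratic form is
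\begin{equation}\label{eq:hess0}
\mathcal H=\sum_{i,k}\sqrt{a_ia_k}\,(N+2\Id)_{ik}\ip{\dot u_i}{\dot u_k}+\sum_{i<k}a_ia_kK''(G_{ik})\dot G_{ik}^2-\sum_i\sum_{j\le r}a_iK''(u_{ij})\dot u_{ij}^2 .
\end{equation}

\begin{lem}\label{lem:span}
At a second-order critical point, all student neurons lie in the span $\mathcal S$ of the teacher neurons.
\end{lem}
\begin{proof}
Otherwise there is $f\perp\mathcal S$ with $\zeta:=W^\T f\ne0$, and~\eqref{eq:foc0} gives $(N+2\Id)\zeta=0$. The span of the students has dimension at most $r$ and is not contained in $\mathcal S$, so it does not contain $\mathcal S$. Hence some unit vector $n$ is orthogonal to all students and has a nonzero projection $n_{\mathcal S}$ onto $\mathcal S$. Take $\dot u_i=\ip{u_i}{f}n$. The first two sums in~\eqref{eq:hess0} vanish. Since $K''\ge2$, we get $\mathcal H\le-2\|\zeta\|^2\|n_{\mathcal S}\|^2<0$, a contradiction.
\end{proof}

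From now on we may assume $d=r$. Then $\sum_ju_{ij}^2=1$, and \eqref{eq:foc0}--\eqref{eq:hess0} become
\begin{gather}
K(1)a_i+I_i=1+\sum_j\varphi(u_{ij})\in[1,K(1)],\label{eq:radial}\\
\sum_{k\ne i}a_kK'(G_{ik})u_k+\nu_iu_i=\varphi'(u_i),\label{eq:tangent}\\
\mathcal H=\underbrace{\sum_{i,k}\sqrt{a_ia_k}N_{ik}\ip{\dot u_i}{\dot u_k}}_{\Pi_1}
+\underbrace{\sum_{i<k}a_ia_kK''(G_{ik})\dot G_{ik}^2}_{\Pi_2}
-\underbrace{\sum_{i,j}a_i\varphi''(u_{ij})\dot u_{ij}^2}_{\Pi_3}.\label{eq:hess}
\end{gather}
Let $F_i$ be the projection of $\varphi'(u_i)$ onto $u_i^\perp$, and set
\[
m=\lambda_{\min}(W^\T W),\qquad q_i=\max_j|u_{ij}|,\qquad q=\max_iq_i .
\]
When $m>0$, let $n_i$ be the unit vector that is orthogonal to all $u_k$ with $k\ne i$ and makes an angle $\epsilon_i<\pi/2$ with $u_i$. The following two lemmas are proved in Appendices~\ref{app:first} and~\ref{app:cond}.

\begin{lem}\label{lem:first}
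At a critical point, the following hold for every $i$.
\begin{enumerate}
\item[(a)] $\|F_i\|\le\min\{g(q_i)/2,\,0.21\}$. If $q_i^2\ge1/2$, then also $\|F_i\|\le g(q_i)q_i\sqrt{1-q_i^2}$.
\item[(b)] $4mI_i\le\|F_i\|^2$.
\item[(c)] If $m>0$, then $J_i\le\|F_i\|\tan\epsilon_i$ and $\tan\epsilon_i\le\|F_i\|/(2m)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:cond}
At a second-order critical point, for all $i$ and $j$,
\[
m>0.12,\qquad m\ge\frac{1.66-\chi_\infty(q)/q^2}{6.57},\qquad a_i>0.79,\qquad \sum_ka_ku_{kj}^2\le1+\frac{g(q)}2 .
\]
\end{lem}

\subsection{The Formal Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that a local minimum has a zero neuron, and let $P(u)=\sum_ka_kK(\ip{u_k}{u})-\sum_jK(\ip{v_j}{u})$. Replacing the zero neuron by $tu$, with $t>0$ and $\|u\|=1$, changes $L$ by $tP(u)+O(t^2)$. Hence $P\ge0$ on the sphere. Rescaling a nonzero neuron shows that $P(u_k)=0$. Therefore $2L=\sum_ka_kP(u_k)-\sum_jP(v_j)\le0$. By~\eqref{eq:tensors}, $WW^\T=VV^\T$, which is impossible because $W$ has rank less than $r$. Every local minimum is thus a second-order critical point.

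Now fix a second-order critical point, with $d=r$ by Lemma~\ref{lem:span}. We use induction on $r$. After permuting indices and changing signs, $u_{11}=q$. If $q=1$, then $F_1=0$, so $I_1=0$ by Lemmas~\ref{lem:first}(b) and~\ref{lem:cond}. All other neurons then lie in $e_1^\perp$, and~\eqref{eq:radial} gives $a_1=1$. As $K(0)=0$, those neurons form a second-order critical point of the same problem in $e_1^\perp$ with width $r-1$, and induction applies. This also covers $r=1$. It remains to exclude $q<1$.

Drop the index from $a_1,u_1,\nu_1,J_1,n_1,\epsilon_1$, abbreviate $g=g(q)>0$, and put
\[
p=q^2,\quad \delta=1-p,\quad c=\cos\epsilon,\quad s=\sin\epsilon,\quad b=\ip n{e_1},\quad \beta=b-cq .
\]
Since $\beta=\ip{e_1-qu}{n-cu}$, we have $\beta\ge-s\sqrt\delta$. Define also
\[
R=\sum_{j\ge2}u_{1j}^2\,g(u_{1j}),\qquad C=\sum_{k\ge2}a_ku_{k1}^2\,g(u_{k1}),\qquad Y=g\delta-R .
\]
The maximality of $q$ and Lemma~\ref{lem:cond} give
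\begin{equation}\label{eq:YC}
Y\ge0,\qquad 0\le C\le g\,(1+g/2-ap).
\end{equation}
Pairing~\eqref{eq:tangent} for $i=1$ with $u$ and with $e_1$ yields
\begin{equation}\label{eq:X}
\nu=g-Y-J,\qquad X:=\sum_{k\ge2}a_kK'(G_{1k})u_{k1}=q(Y+J).
\end{equation}

We test the Hessian in the direction
\begin{equation}\label{eq:direction}
\dot u_1=c\,(e_1-qu),\qquad \dot u_k=-u_{k1}\,n\quad(k\ge2).
\end{equation}
Each $\dot u_k$ is orthogonal to $u_k$. Moreover, $\dot G_{kk'}=0$ and $\dot G_{1k}=-cq\,G_{1k}$ for $k,k'\ge2$. Thus the neurons with $k\ge2$ move rigidly, and their correlations with $u$ are all rescaled at the same rate.

By the first coordinate of~\eqref{eq:tangent}, the terms of $\Pi_1$ with both indices at least two add up to
\[
\sum_{k\ge2}a_ku_{k1}\big(\varphi'(u_{k1})-aqK'(G_{1k})\big)=C-aqX .
\]
Adding the remaining terms, we find
\[
\Pi_1=C-a(q+2c\beta)X+a\nu c^2\delta .
\]
Since $u_k\perp n$, we have $|G_{1k}|\le s$ for $k\geq 2$. Lemma~\ref{lem:kernel}(c) then gives
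\[
\Pi_2=apc^2\sum_{k\ge2}a_kK''(G_{1k})G_{1k}^2\le ap\big(1-\tfrac23s^2\big)J .
\]
In $\Pi_3$ we keep only the terms with $i=1$ or $j=1$. Using $\varphi''\ge3g$ pointwise,
\[
\Pi_3\ge3ac^2(g\delta^2+pR)+3b^2C .
\]
Substitute these three relations into~\eqref{eq:hess}, and use~\eqref{eq:X} and $g\delta=Y+R$. The result is
\begin{align*}
\mathcal H\le{}&(1-3b^2)C+ac^2(1-3p)R-3ac^2g\delta^2\\
&-aY\big(ps^2+2cq\beta\big)-aJ\big(c^2\delta+\tfrac23ps^2+2cq\beta\big).
\end{align*}
Let $h=\sqrt{p/\delta}\,\tan\epsilon$. Then $ps^2=c^2\delta h^2$ and $-2cq\beta\le2c^2\delta h$, so
\[
\frac{\mathcal H}{ac^2}\le\frac{(1-3b^2)C}{ac^2}+(1-3p)R+\delta Y(2h-h^2)+\delta J\big(2h-1-\tfrac23h^2\big)-3g\delta^2 .
\]
Because $1-3p\le\delta$ and $2h-h^2\le1$, the second and third terms add up to at most $\delta(R+Y)=g\delta^2$. With~\eqref{eq:YC}, we conclude that
\begin{equation}\label{eq:final}
\mathcal H\le ac^2g\delta^2\,(\Xi_1+\Xi_2-2),
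\end{equation}
where
\[
\Xi_1=\frac{[1-3b^2]_+\,(1+g/2-ap)}{ac^2\delta^2},\qquad \Xi_2=\frac{J}{g\delta}\big[2h-1-\tfrac23h^2\big]_+ .
\]
Lemmas~\ref{lem:first} and~\ref{lem:cond} bound both quantities in terms of the single number $p$. Appendix~\ref{app:num} shows that
\begin{equation}\label{eq:Xi}
\Xi_1+\Xi_2\le1.6\qquad\text{for all }0<p<1 .
\end{equation}
By~\eqref{eq:final}, $\mathcal H<0$, which contradicts second-order criticality.
\end{proof}

\section{Conclusion}
An affine skip connection removes every spurious local minimum from the orthonormal ReLU teacher--student problem, at every width. The fourth-order objective of Ge, Lee and Ma is benign for the same teacher, but not for all nearly orthonormal ones. Our positive results concern the population risk, equal teacher weights, a student of matching width and positive output weights. We have not proved them for unequal teacher weights or for wider students.

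\appendices
\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}
We have $K_\infty''(t)=2/\sqrt{1-t^2}=2\sum_{k\ge0}b_kt^{2k}$ with $b_k=4^{-k}\binom{2k}{k}$. Hence
\[
g=\sum_{1\le k<\ell}\frac{2b_k}{2k+1}t^{2k},\qquad \varphi''-g=\sum_{1\le k<\ell}\frac{4kb_k}{2k+1}t^{2k}.
\]
Both coefficient sequences decrease; for the second, the ratio of consecutive terms is $(2k+1)^2/(4k^2+6k)<1$. After multiplication by $1-t^2$, only the leading coefficients $1/3$ and $2/3$ are positive. This proves (a).

By linearity, it suffices to prove (b) for $\varphi=t^k$ with $k\ge4$. The left side then has derivative $k(k-1)(k-2)t^{k-3}(1-t)^2\ge0$ and equals $2$ at $t=1$.

For (c), assume $t>0$. The ratio $tK''/K'$ is a weighted average of $1,3,5,\dots$, and truncating the series removes the largest values. The ratio is therefore at most its value for $\ell=\infty$, which is $\tan\vartheta/\vartheta\le\tan\epsilon/\epsilon$, where $t=\sin\vartheta$. Finally,
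\[
\cos^2\epsilon\,\frac{\tan\epsilon}{\epsilon}=\frac{\sin2\epsilon}{2\epsilon}\le\frac{2+\cos2\epsilon}{3}=1-\frac23\sin^2\epsilon .
\]
The inequality holds because $\vartheta-3\sin\vartheta/(2+\cos\vartheta)$ vanishes at zero and has derivative $(1-\cos\vartheta)^2/(2+\cos\vartheta)^2$.

Regularity is an issue only for $\ell=\infty$ and $u=\pm v$. By evenness, take $u$ near $v$. We have $K_\infty(\cos\vartheta)=\pi\cos\vartheta-2+2(\sin\vartheta-\vartheta\cos\vartheta)$. The last term is $\|u-v\|^3$ times a smooth function, so it is $C^2$ and its first two derivatives vanish at $u=v$.\qed

\section{Proof of Lemma~\ref{lem:first}}\label{app:first}
Let $\bar g=\sum_ju_{ij}^2g(u_{ij})$, so that $\bar g\ge q_i^2g(q_i)$. Then
\[
\|F_i\|^2=\sum_ju_{ij}^2g(u_{ij})^2-\bar g^2\le\bar g\,(g(q_i)-\bar g).
\]
This is at most $g(q_i)^2/4$, and it is at most $g(q_i)^2q_i^2(1-q_i^2)$ if $q_i^2\ge1/2$. For $q_i^2\le1/2$, we get $\|F_i\|\le g_\infty(1/\sqrt2)/2<0.111$. Otherwise, with $q_i=\sin\vartheta$,
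\[
\|F_i\|\le2(\vartheta-\sin\vartheta)\cos\vartheta\le\tfrac13\vartheta^3\cos\vartheta\le0.21 .
\]
For the last step, the maximizer of $\vartheta^3\cos\vartheta$ solves $\vartheta\tan\vartheta=3$. It is below $1.193$, so the maximum $\frac13\vartheta^4\sin\vartheta$ is below $0.63$. This proves (a).

Projecting~\eqref{eq:tangent} onto $u_i^\perp$ gives
\begin{equation}\label{eq:F}
F_i=\sum_{k\ne i}a_kK'(G_{ik})u_k-J_iu_i .
\end{equation}
Thus $F_i=W\zeta$ for a vector with $\zeta_k=\sqrt{a_k}K'(G_{ik})$ for $k\ne i$. By~\eqref{eq:basic}, $\|F_i\|^2\ge m\sum_{k\ne i}a_kK'(G_{ik})^2\ge4mI_i$, which is (b).

For (c), write $c=\cos\epsilon_i$ and $s=\sin\epsilon_i$. The vector $f=n_i-cu_i$ has norm $s$ and is orthogonal to $u_i$, and $\ip f{u_k}=-cG_{ik}$ for $k\ne i$. By~\eqref{eq:F}, $cJ_i=-\ip{F_i}{f}\le s\|F_i\|$. Also,
\[
ms^2\le\|W^\T f\|^2=c^2\sum_{k\ne i}a_kG_{ik}^2\le c^2J_i/2 .
\]
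Together, these give $2m\tan^2\epsilon_i\le J_i\le\|F_i\|\tan\epsilon_i$.\qed

\section{Proof of Lemma~\ref{lem:cond}}\label{app:cond}
Up to a constant,
\begin{equation}\label{eq:three}
L=\frac12\|WW^\T-\Id\|_F^2-\sum_{i,j}a_i\varphi(u_{ij})+\frac12\sum_{i,k}a_ia_k\varphi(G_{ik}).
\end{equation}
Choose unit vectors $f,\zeta$ with $W\zeta=\sqrt m\,f$ and $W^\T f=\sqrt m\,\zeta$; the case $m=0$ is allowed. We bound the second derivatives of the three terms along $W+tf\zeta^\T$ at $t=0$. That of the first term equals $6m-2$.

\smallskip\noindent{\bf The second term.}
With $u=w/\|w\|$, the second derivative of $w\mapsto\|w\|^2\varphi(\ip u{e_j})$ in the direction $f$ is
\[
-\chi+(\varphi''-g)\big(f_j-\ip uf\ip u{e_j}\big)^2+gf_j^2\ \ge\ -\chi ,
\]
where the functions are evaluated at $\ip u{e_j}$. Hence the second term of~\eqref{eq:three} contributes at most $\sum_i\zeta_i^2\sum_j\chi(u_{ij})\le\chi_\infty(q)/q^2$.

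\smallskip\noindent{\bf The third term.}
Along the path, $W^\T W$ changes by $\tau\zeta\zeta^\T$ with $\tau=2\sqrt m\,t+t^2$. Put $\xi_i=\zeta_i/\sqrt{a_i}$. Fix a pair $(i,k)$, and write
\[
G=G_{ik},\qquad \alpha=\tfrac12(\xi_i^2+\xi_k^2),\qquad \omega=\xi_i\xi_k,\qquad \gamma=\omega-G\alpha .
\]
Changing the signs of $u_k$ and $\xi_k$ if necessary, we may assume $G\ge0$. The summand equals $\frac12a_ia_kS^2\varphi((G+\tau\omega)/S)$, where $S^2=1+2\alpha\tau+\omega^2\tau^2$. Since $\partial_t^2=2\partial_\tau+4m\partial_\tau^2$ at zero, its second derivative is $a_ia_kT_{ik}$ with
\[
T_{ik}=2\alpha\varphi+\varphi'\gamma+2m(\varphi''-g)\gamma^2+2m\omega^2\big(2\varphi+(1-G^2)g\big),
\]
where the functions are evaluated at $G$. In particular, $T_{ii}=2\varphi(1)\xi_i^2+4m\varphi(1)\xi_i^4$. We claim that
\begin{equation}\label{eq:T}
T_{ik}\le\tfrac56G^2\alpha+4m\varphi(1)\omega^2 .
\end{equation}

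Note that $|\omega|\le\alpha$ and $\ip{u_i}f=\sqrt m\,\xi_i$. The Gram determinant of $u_i,u_k,f$ is nonnegative, which says $2m(\alpha-G\omega)\le1-G^2$. Also, $\alpha-G\omega\mp\gamma=(1\pm G)(\alpha\mp\omega)\ge0$. Therefore
\begin{equation}\label{eq:gamma}
2m|\gamma|\le1-G^2 .
\end{equation}
If $G=1$, then $\gamma\le0$ and the term containing $\varphi''$ is absent, so~\eqref{eq:T} holds. Assume $G<1$.

If $\gamma\ge0$, then $\gamma\le(1-G)\omega\le(1-G)\alpha$. Lemma~\ref{lem:kernel}(b) bounds the last two terms of $T_{ik}$ by $4m\varphi(1)\omega^2$. By Lemma~\ref{lem:kernel}(a), the first two are at most $(2\varphi(1)+\frac13)G^2\alpha\le\frac56G^2\alpha$.

If $\gamma<0$, the last term is again at most $4m\varphi(1)\omega^2$. By~\eqref{eq:gamma}, Lemma~\ref{lem:kernel}(a) and $|\gamma|\le(1+G)\alpha$, the other three add up to at most
\[
\alpha\Big(2\varphi+(1+G)\big[\tfrac23G^2-\varphi'\big]_+\Big).
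\]
When the positive part vanishes, this is at most $2\varphi(1)G^2\alpha$. Otherwise, observe that every monomial of $\varphi$ contributes a nonpositive amount to $2\varphi-(1+G)\varphi'$. Keeping only $G^4/12$ gives the bound $\alpha G^2(\frac23+\frac G3-\frac{G^2}6)\le\frac56G^2\alpha$. This proves~\eqref{eq:T}.

Since $\sum_{i,k}a_ia_k\xi_i^2\xi_k^2=1$, the third term of~\eqref{eq:three} contributes at most
\[
4m\varphi(1)+\sum_i\zeta_i^2\big(2\varphi(1)a_i+\tfrac56I_i\big).
\]

\smallskip\noindent{\bf Bounding $m$ and $a_i$.}
Let $I=\max_iI_i$. By~\eqref{eq:basic} and~\eqref{eq:radial}, $I\le1.1416$ and $a_i\le1-I_i/1.1416$. Thus $2\varphi(1)a_i+\frac56I_i\le0.2832+0.586I$. Nonnegativity of the Hessian now gives
\begin{equation}\label{eq:boot}
6.57m+0.586I\ge1.7168-\chi_\infty(q)/q^2\ge0.858 .
\end{equation}
For $m\le0.01$, the left side is below $0.74$. For $0.01\le m\le0.12$, Lemma~\ref{lem:first} gives $I\le0.21^2/(4m)$, so the left side is at most $6.57m+0.0065/m$. This convex function is below $0.85$ at both endpoints. Hence $m>0.12$, and so $I<0.092$. Substituting this into~\eqref{eq:boot} gives the second bound on $m$. From~\eqref{eq:radial}, $a_i\ge0.908/1.1416>0.79$.

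\smallskip\noindent{\bf Bounding the coordinate sums.}
Let $D=N+2\Id-2W^\T W$, so that $D_{ik}=\sqrt{a_ia_k}\varphi'(G_{ik})$ for $i\ne k$. Pairing~\eqref{eq:tangent} with $u_i$, and using $tK'=2K+\chi$ and~\eqref{eq:radial}, we get
\[
D_{ii}=2\varphi(1)a_i+\sum_j\chi(u_{ij})-\sum_{k\ne i}a_k\chi(G_{ik}).
\]
For $k\ne i$ we have $G_{ik}^2\le I/a_k<0.35^2$. By~\eqref{eq:basic}, $|\varphi'(G_{ik})|+\chi(G_{ik})\le2|G_{ik}|^3\le0.7G_{ik}^2$. For any vector $\zeta$, the inequality $2\sqrt{a_ia_k}|\zeta_i\zeta_k|\le a_k\zeta_i^2+a_i\zeta_k^2$ then yields
\[
\zeta^\T D\zeta\ge\sum_i\zeta_i^2\,(a_i/6-0.7I_i)\ge0 .
\]
Take $\zeta=W^\T e_j$, for which $\|\zeta\|^2=\sum_ka_ku_{kj}^2$ and $\|W\zeta\|\ge\ip{W\zeta}{e_j}=\|\zeta\|^2$. By~\eqref{eq:tangent},
\[
g(q)\|\zeta\|^2\ge\sum_ka_ku_{kj}\varphi'(u_{kj})=\zeta^\T N\zeta\ge2\|\zeta\|^4-2\|\zeta\|^2 .
\]
This is the last assertion.\qed

\section{Proof of~\eqref{eq:Xi}}\label{app:num}
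The functions $g_\infty(q)/q^2$ and $\chi_\infty(q)/q^2$ increase with $p=q^2$. Evaluating the latter and applying Lemma~\ref{lem:cond} gives
\[
\begin{array}{c|cccc}
p\le&0.5&0.75&0.85&0.96\\\hline
\chi_\infty(q)/q^2\le&0.122&0.249&0.339&0.538\\
m\ge&0.234&0.2147&0.201&0.17
\end{array}
\]
Throughout we use Lemma~\ref{lem:first}, $a>0.79$, and
\begin{equation}\label{eq:b}
b\ge c\,(q-\sqrt\delta\tan\epsilon)=\cos(\arccos q+\epsilon).
\end{equation}

\noindent{\bf The case $p\le1/2$.}
Here $g\le0.443p$, so $\tan\epsilon\le g/(4m)\le0.474p$. It follows that $c^2\ge0.94$ and $h<1/2$, whence $\Xi_2=0$. Since $q\sqrt\delta\le1/2$, \eqref{eq:b} gives $b\ge0.763cq$ and $3b^2\ge1.64p$. By the arithmetic--geometric mean inequality, the numerator of $\Xi_1$ is at most
\[
(1-1.64p)(1-0.56p)\le(1-1.1p)^2\le\delta^2 .
\]
Hence $\Xi_1\le1/(0.79\cdot0.94)<1.35$.

\smallskip\noindent{\bf Bounds valid for all $p\ge1/2$.}
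Now $\|F_1\|\le gq\sqrt\delta$, so $J\le g\delta h$ and
\begin{equation}\label{eq:Xi2}
\Xi_2\le h\big[2h-1-\tfrac23h^2\big]_+<0.81,
\end{equation}
the maximum being attained at $h=1+1/\sqrt2$. Thus~\eqref{eq:Xi} holds whenever $b^2\ge1/3$. If $g\delta/(2m)\le\eta<1$, then $\tan\epsilon\le\eta\sqrt{p/\delta}$, and~\eqref{eq:b} gives
\[
b^2\ge B_\eta(p):=\frac{(1-\eta)^2}{1/p+\eta^2/(1-p)} .
\]
The function $B_\eta$ is concave, being a multiple of a weighted harmonic mean of $p$ and $1-p$. By the coefficient comparison in Appendix~\ref{app:kernel}, $(1-p)g_\infty(\sqrt p)$ is also concave. At $p=0.64$ it has value $0.1145\ldots$ and slope $-0.0327\ldots$. Its tangent line there, and its value at $p=3/4$, show that
\[
g\delta\le0.12\quad(p\ge1/2),\qquad g\delta\le0.1047\quad(p\ge3/4).
\]

\noindent{\bf The case $1/2\le p\le3/4$.}
We may take $\eta=0.28$. Then $B_\eta(1/2)\ge0.24$ and $B_\eta(3/4)\ge0.314$, so concavity gives
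\[
1-3b^2\le0.888\delta-0.164\le1.21\delta^2 .
\]
Also $g\le0.558p$, so $1+g/2-ap\le0.745$. Furthermore, $c^{-2}\le1+3\eta^2\le1.24$ and $h\le3\eta=0.84$. Hence $\Xi_1\le1.21\cdot0.745\cdot1.24/0.79<1.42$, and the first inequality in~\eqref{eq:Xi2} gives $\Xi_2<0.18$.

\smallskip\noindent{\bf The case $3/4\le p\le0.85$.}
We may take $\eta=0.261$. Then $B_\eta>0.334$ at both endpoints, so $b^2>1/3$.

\smallskip\noindent{\bf The case $0.85\le p<1$.}
We use $\tan\epsilon\le0.21/(2m)$. For $p\le0.96$, this gives $\arccos q+\epsilon\le0.398+0.554$. For $p\ge0.96$, the bound $m>0.12$ gives $\arccos q+\epsilon\le0.202+0.719$. Both sums are below $\arccos(1/\sqrt3)=0.9553\ldots$, so $b^2>1/3$ by~\eqref{eq:b}.\qed

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}
Let $w_i$ be the columns of $W$, and set $\psi(w)=w^{\otimes4}/\|w\|^2$. Then
\[
L_2=\tfrac12\|WW^\T-VV^\T\|_F^2+Q(W),\qquad Q=\tfrac1{24}\|\mathcal E\|_F^2,\qquad \mathcal E=\sum_i\big(\psi(w_i)-\psi(v_i)\big).
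\]
We compare $L_2$ with the model function $M(W)=\frac12\|WW^\T-VV^\T\|_F^2+\frac16\|W-V\|_F^2$. Implied constants below are independent of $r$ and $d$.

\smallskip\noindent{\bf A local minimum of the model.}
The matrix $V$ has the singular value $s_1=\sqrt{1+\tau/r}$ with multiplicity $r-1$. Its remaining singular value is $s=\sqrt{s_1^2-\tau}\le1$, with right singular vector $\zeta=(1,\dots,1)^\T/\sqrt r$ and left singular vector $f$. Put
\[
\sigma=\tfrac12\big(s+\sqrt{s^2-2/3}\big),\qquad W_0=V-(s+\sigma)f\zeta^\T .
\]
Then $2\sigma(s-\sigma)=1/3$, and hence $\nabla M(W_0)=(s+\sigma)\big(2\sigma(s-\sigma)-\frac13\big)f\zeta^\T=0$.

In singular bases of $V$, the matrix $W_0$ is diagonal with entries $s_1,\dots,s_1,-\sigma$, and
\[
[\nabla^2M(W_0)](\Delta,\Delta)=\|W_0\Delta^\T+\Delta W_0^\T\|_F^2+2(\sigma^2-s^2)\sum_k\Delta_{rk}^2+\tfrac13\|\Delta\|_F^2 .
\]
In the first norm, keep only the entries $(r,r)$, $(r,k)$ and $(k,r)$ with $k<r$. The resulting lower bound is block diagonal. The coefficient of $\Delta_{rr}^2$ is $2(s+\sigma)\sqrt{s^2-2/3}$. Each pair $(\Delta_{rk},\Delta_{kr})$ has the matrix
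\[
2\begin{bmatrix}\tau+s\sigma&-s_1\sigma\\-s_1\sigma&s\sigma\end{bmatrix},
\]
whose determinant is $4\sigma(s-\sigma)\tau=2\tau/3$. Every other entry of $\Delta$ has coefficient $1/3$. Therefore $\nabla^2M(W_0)\succeq\lambda\Id$ for some $\lambda>0$ depending only on $\tau$.

\smallskip\noindent{\bf Accuracy of the model.}
For $\rho\le1/2$, consider the convex set
\[
\mathcal B_\rho=\{W:\ \|W-V\|_F\le3,\ \max_i\|w_i-v_i\|\le\rho\},
\]
and let $\mu=3\rho+1/r$. We claim that
\begin{equation}\label{eq:approx}
\|\nabla^2Q(W)-\tfrac13\Id\|=O(\mu)\qquad\text{on }\mathcal B_\rho .
\end{equation}
On this set $\|W\|\le5$, and $|\ip{w_i}{w_k}|,|\ip{w_i}{v_k}|\le\mu$ for $i\ne k$. Let $\Delta$ have columns $\Delta_i$, and let $\dot\psi_i,\ddot\psi_i$ be the first two derivatives of $\psi$ at $w_i$ along $\Delta_i$. Then
\[
12\,[\nabla^2Q](\Delta,\Delta)=\sum_i\|\dot\psi_i\|_F^2+\sum_{i\ne k}\ip{\dot\psi_i}{\dot\psi_k}+\sum_i\ip{\mathcal E}{\ddot\psi_i}.
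\]
First, $\|\dot\psi_i\|_F^2=4\|w_i\|^2\|\Delta_i\|^2=(4+O(\rho))\|\Delta_i\|^2$.

Second, differentiate $\ip{\psi(w)}{\psi(w')}=\ip w{w'}^4/(\|w\|^2\|w'\|^2)$ once in each variable. With $t_{ik}=\ip{w_i}{w_k}$, this gives
\[
|\ip{\dot\psi_i}{\dot\psi_k}|=O\big(t_{ik}^2|\ip{\Delta_i}{w_k}\ip{\Delta_k}{w_i}|+|t_{ik}|^3\|\Delta_i\|\|\Delta_k\|\big).
\]
Since $\|W^\T\Delta\|_F\le5\|\Delta\|_F$ and $\sum_{k\ne i}|t_{ik}|^3\le\mu\|W^\T w_i\|^2=O(\mu)$, the sum over $i\ne k$ is $O(\mu)\|\Delta\|_F^2$.

Third, $\ip{\mathcal E}{\ddot\psi_i}$ is bounded by a constant times $\|\Delta_i\|^2$ times the spectral norm of
\[
\mathcal E(w_i,w_i,\cdot,\cdot)=\sum_k\Big(\frac{\ip{w_k}{w_i}^2}{\|w_k\|^2}w_kw_k^\T-\ip{v_k}{w_i}^2v_kv_k^\T\Big).
\]
The term $k=i$ has norm $O(\rho)$, and the sum of the others has norm $O(\mu^2)(\|W\|^2+\|V\|^2)$. This proves~\eqref{eq:approx}.

\smallskip\noindent{\bf Transfer to $L_2$.}
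The segment from $V$ to $W_0$ has length at most $2$ and lies in $\mathcal B_{2/\sqrt r}$. Since $\nabla Q(V)=0$, integrating~\eqref{eq:approx} along it gives
\[
\|\nabla L_2(W_0)\|_F=\|\nabla Q(W_0)-\tfrac13(W_0-V)\|_F=O(r^{-1/2}).
\]
The Hessian of $M$ is Lipschitz on $\{\|W\|\le5\}$ with an absolute constant. Together with~\eqref{eq:approx}, this yields $\rho_0>0$, depending only on $\tau$, such that $\nabla^2L_2\succeq(\lambda/2)\Id$ on the ball $\|W-W_0\|_F\le\rho_0$ for all large $r$. By strong convexity, the minimizer of $L_2$ over this ball is within $O(r^{-1/2}/\lambda)$ of $W_0$. For large $r$ it is therefore an interior point, has nonzero columns, and has a positive definite Hessian. Finally,
\[
\|W_0W_0^\T-VV^\T\|_F=s^2-\sigma^2=\frac{s+\sigma}{6\sigma}\ge\frac13 ,
\]
so $L_2$ is positive at this local minimum when $r$ is large. Hence it is spurious.\qed

\end{document}
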